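\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\clm}[1]{\medskip\noindent{\bf Claim #1}: }
\newcommand{\cas}[1]{\medskip\noindent{\bf Case #1.} }

\begin{document}

\title{The density of cubic vertices in minimal bricks and braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bricks and braces are the matching covered graphs that have no non-trivial tight cut. A brick (resp.\ brace) is {\em minimal} if deleting any edge leaves a graph that is not a brick (resp.\ brace). Norine and Thomas [Minimal bricks, J. Comb. Theory, Ser. B, 96 (2006) 505--513] conjectured that a positive proportion of the vertices of every minimal brick are cubic.

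In this paper, we determine this proportion exactly. Every minimal brick of order $n$ has at least $(4n+14)/9$ cubic vertices, and equality holds for infinitely many $n$. Bipartite graphs behave differently: in a minimal brace of order $n\ge 6$, more than half of the vertices are cubic, and more than $n/10$ edges have two cubic ends.
\end{abstract}

\section{Introduction}

All graphs are finite, and they are simple unless called multigraphs. Notation not explained here is that of \cite{BM}. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. The set $X$ is {\em odd} or {\em even} according to the parity of $|X|$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $o(G)$ for the number of odd components of $G$. Components are identified with their vertex sets. A vertex is {\em cubic} if it has degree three, and {\em high} if it has degree at least four. An edge is a {\em $3$-line} if both its ends are cubic, and is {\em heavy} if both are high.

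A connected non-trivial graph is {\em matching covered} if every edge belongs to a perfect matching. An edge cut is {\em tight} if it meets every perfect matching in exactly one edge, and {\em trivial} if it consists of the edges at one vertex. A matching covered graph whose tight cuts are all trivial is a {\em brace} if it is bipartite, and a {\em brick} otherwise. Lov\'asz \cite{L87} proved that contracting along tight cuts reduces every matching covered graph to an essentially unique list of bricks and braces.

A graph is {\em bicritical} if deleting any two vertices leaves a graph with a perfect matching. Bricks are described by the following theorem of Edmonds, Lov\'asz and Pulleyblank.

\begin{thm}[\cite{ELP,L87}]\label{elp}
A graph is a brick if and only if it is $3$-connected and bicritical.
\end{thm}

Behind this theorem is the fact that a non-trivial tight cut forces a non-trivial barrier or a $2$-separation. Chen et al.\ \cite{CFLLZ} showed that one of these can be found that does not cross a given tight cut. Lu and Dong \cite{LD} went on to describe all tight cuts in these terms.

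An edge $e$ of a brick $G$ is {\em critical} if $G-e$ is not a brick, and $G$ is {\em minimal} if all its edges are critical. Minimal braces are defined likewise. Carvalho, Lucchesi and Murty \cite{CLM} proved that every minimal brick has a cubic vertex. Norine and Thomas \cite{NT} found three, and conjectured that for some $\alpha>0$ every minimal brick of order $n$ has at least $\alpha n$ cubic vertices. Lin, Zhang and Lu \cite{LZL} found four, and Bruhn and Stein \cite{BS} found $n/9$ vertices of degree at most four. The conjecture was verified for minimal bricks of average degree at least $4.6$ by Feng \cite{Feng}, for solid ones with $\alpha=2/5$ by He and Lu \cite{HL}, and for claw-free ones with $\alpha=4/5$ by Chen and Ma \cite{CM}. We show that the largest valid constant is $\alpha=4/9$.

\begin{thm}\label{main}
Every minimal brick of order $n$ has at least $(4n+14)/9$ cubic vertices. For every $n\ge 28$ with $n\equiv 10\pmod{18}$, some minimal brick of order $n$ attains this bound.
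\end{thm}

In a minimal brace of order $n\ge6$, Lou \cite{Lou} proved that the high vertices induce a forest, and deduced that there are at least $(2n+2)/5$ cubic vertices. Zhang and Wang \cite{ZW} improved this to $(2n+8)/5$. They also showed that every perfect matching contains a $3$-line, so that there are at least three $3$-lines. Our method gives the following. Its second half is an analogue of the linear bound of Lov\'asz and Plummer \cite{LP77} on adjacent vertices of degree two in minimal matching covered bipartite graphs.

\begin{thm}\label{brace}
Every minimal brace of order $n\ge 6$ has more than $n/2$ cubic vertices and more than $n/10$ $3$-lines.
\end{thm}

A forest on the high vertices does not by itself give a proportion above $2/5$, so further ideas are needed. In Section~3 we uncross the barriers and $2$-separations of two different graphs $G-e$ and $G-f$. This is in the spirit of \cite{CFLLZ,LD}, and the use of an extremal fragment goes back to Mader \cite{Mader}. In Section~4 we turn the result into a rank bound in a transversal matroid. In Section~5 we split $G$ along separators of order three made of vertices and edges, like the tri-separations of Carmesin and Kurkofka \cite{CK}, and give each side a weight, as in the potential method of Kostochka and Yancey \cite{KY}.

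\section{Preliminaries}

A set $B$ in a graph $J$ with a perfect matching is a {\em barrier} if $o(J-B)=|B|$. A graph is {\em factor-critical} if deleting any vertex leaves a graph with a perfect matching. The following consequences of Tutte's theorem are standard (see \cite{LP86}).

\begin{pro}\label{std}
{\rm (i)} A graph $K$ of odd order is factor-critical if and only if $o(K-Z)\le |Z|-1$ for every nonempty $Z\subseteq V(K)$. A factor-critical graph has no cut edge.

{\rm (ii)} A graph with a perfect matching that is not bicritical has a barrier with at least two vertices. Deleting a maximal barrier leaves only factor-critical components.
\end{pro}

A {\em family} in a graph $J$ is a nonempty collection $\cP$ of disjoint nonempty vertex sets, no two joined by an edge of $J$, such that either all members are odd or there is only one member. Let $V(\cP)$ be its union, and put
\[
N_J(\cP)=N_J(V(\cP)),\qquad \sigma_J(\cP)=|N_J(\cP)|-|\cP|.
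\]
The {\em closure} of $\cP$ is $V(\cP)\cup N_J(\cP)$. Deleting a member increases $\sigma_J$ by at most one.

\begin{pro}\label{hall}
Let $\cP$ be a family in a brick $G$. If at least three vertices lie outside $V(\cP)$, or if all members are odd and at least two vertices do, then $\sigma_G(\cP)\ge2$.
\end{pro}

\begin{proof}
If all members are odd, choose distinct $p,q\in N_G(\cP)$. A perfect matching of $G-p-q$ joins the members to distinct vertices of $N_G(\cP)\setminus\{p,q\}$. For a single even member, use $3$-connectivity.
\end{proof}

\begin{lem}\label{obs}
Let $f$ be a critical edge of a brick $G$. There is a set $B'$ with $|B'|\ge2$ such that the set $\cK$ of components of $G-f-B'$ has exactly $|B'|$ members, $f$ joins two of them, and either

{\rm (i)} all members are factor-critical, or

{\rm (ii)} $|B'|=2$ and both members are even.
\end{lem}

\begin{proof}
The graph $G-f$ has a perfect matching. If it is not bicritical, take a maximal barrier $B'$ of $G-f$ with $|B'|\ge2$. Then $f$ joins two components because $G$ is bicritical. Otherwise $G-f$ has a $2$-vertex cut $B'$. As $G-B'$ is connected, there are exactly two components and $f$ joins them. They are even because $G-f$ is bicritical.
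\end{proof}

We call $(B',\cK)$ an {\em obstruction} for $f$, {\em odd} in case (i) and {\em even} in case (ii).

A {\em side} of an edge $e$ of a brick $G$ is a family $\cA$ in $G-e$ with connected members, such that $\sigma_{G-e}(\cA)=1$ and the closure $X$ of $\cA$ in $G-e$ is not $V(G)$. Its {\em interior} is $D=V(\cA)$. By Proposition~\ref{hall}, an edge with a side is critical, and one of the following holds:
\begin{itemize}
\item $e$ joins two members of $\cA$, in which case $\cA$ is {\em inner};
\item $e$ joins $D$ to $V(G)\setminus X$, in which case $\cA$ is {\em outer}.
\end{itemize}
The side is {\em reduced} if no side of $e$ has its interior properly contained in $D$.

\begin{pro}\label{side}
Let $e$ be an edge of a brick $G$.

{\rm (i)} Let $\cP$ be a family in $G-e$ with $\sigma_{G-e}(\cP)\le1$ whose closure is not $V(G)$. Then $e$ has a side whose interior lies in $V(\cP)$ and whose closure lies in that of $\cP$. In particular, every critical edge has a side.

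{\rm (ii)} If $\cA$ is a reduced side of $e$, then $\sigma_{G-e}(\cP)\ge2$ for every family $\cP$ in $G-e$ with $V(\cP)\subsetneq V(\cA)$, and every odd member of $\cA$ is factor-critical.
\end{pro}

\begin{proof}
(i) Replace each member by one of its components in $G-e$, chosen odd if the member is odd. Take a minimal nonempty subfamily with $\sigma_{G-e}\le1$. As $G-e$ is $2$-connected, this subfamily has $\sigma_{G-e}=1$. For a critical edge, start from an obstruction and delete one member of $\cK$.

(ii) The first assertion follows from (i). If an odd member $K$ is not factor-critical, then $o(G[K]-Z)\ge|Z|+1$ for some nonempty $Z\subseteq K$. Replacing $K$ by these odd components gives a family that contradicts the first assertion.
\end{proof}

In a bipartite graph with parts $H$ and $I$, the subsets of $H$ that can be matched into $I$ are the independent sets of a matroid on $H$, the {\em transversal matroid} \cite{EF}.

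\begin{lem}\label{trans}
Let $v\in U\subseteq H$. If $U-v$ does not span $v$ in this matroid, then there are $Z\subseteq U$ and $I'\subseteq I$ with $v\in Z$, $|I'|=|Z|$ and $N(I')\cap U=Z$.
\end{lem}

\begin{proof}
Every maximum matching between $U$ and $I$ covers $v$. Fix one. Let $Z$ consist of $v$ and the vertices of $U$ reached from $v$ by alternating paths that start with a matching edge. All of them are matched, since otherwise $v$ could be uncovered. Let $I'$ be the set of their partners.
\end{proof}

\section{Sides of critical edges}

We compare sides, of the same edge or of different edges, as follows. A side with closure $X$ is {\em better} than another if the largest component of $G-X$ has more vertices. In case of a tie, the side with the smaller interior is better.

\begin{thm}\label{uncross}
Let $e=uv$ and $f$ be distinct critical edges of a brick $G$, where $v$ is high. Let $\cA$ be a side of $e$ whose interior $D$ contains $v$. Suppose that either $\cA$ is outer and $f$ has an end in $D$, or $\cA$ is inner and $f$ is incident with $v$. Then $e$ or $f$ has a side better than $\cA$.
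\end{thm}

\begin{proof}
Suppose not. Let $B=N_{G-e}(\cA)$, $X=D\cup B$ and $R=V(G)\setminus X$. Let $Q$ be a largest component of $G[R]$, and let $A_v\in\cA$ contain $v$. Both ends of $f$ lie in $X$. If $\cA$ is inner, write $f=vw$, so that $w\in A_v\cup B$. Put $G^\circ=G-e-f$ and $\sigma^\circ=\sigma_{G^\circ}$. By Proposition~\ref{side}(i), for $g\in\{e,f\}$,
\begin{equation}\label{min}
\sigma_{G-g}(\cP)\ge2\ \text{ if $\cP$ is a family in $G-g$ with $V(\cP)\subsetneq D$ and $N_{G-g}(\cP)\subseteq X$.}
\end{equation}
In particular, $\cA$ is reduced.

\clm{1} Let $\cP$ be a family in $G^\circ$ with $V(\cP)\subseteq D$. If $\cA$ is inner, assume that $V(\cP)$ does not contain both $u$ and $w$. Then $\sigma^\circ(\cP)\ge1$, and $\sigma^\circ(\cP)\ge2$ if $v\notin V(\cP)$.

If $v\notin V(\cP)$, then one of $e,f$ has no end in $V(\cP)$, and we apply (\ref{min}) with $g$ the other edge. Now let $v\in P\in\cP$. If $|\cP|\ge2$, delete $P$. If $\cP=\{P\}$ and $P\ne\{v\}$, replace $P$ by $P-v$. Either step increases $\sigma^\circ$ by at most one, so $\sigma^\circ(\cP)\ge1$. Finally, $v$ itself has at least two neighbours in $G^\circ$. Claim 1 holds.

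\medskip
Let $(B',\cK)$ be an obstruction for $f$, and put $W=B\cap B'$.

\clm{2} No member of $\cK$ has more than $|Q|$ vertices. If $B'\cap Q=\emptyset$, then $|W|\ge2$ and the obstruction is odd.

If $K\in\cK$ and $|K|>|Q|$, then Proposition~\ref{side}(i) applied to $\cK\setminus\{K\}$ gives a better side of $f$. So if $B'\cap Q=\emptyset$, then $Q\in\cK$ and $N_G(Q)\subseteq B'$. Now $Q$ has at least three neighbours, and all of them except possibly $v$ lie in $B$. Claim 2 follows.

\clm{3} Each member of $\cA$ that misses $B'$ lies in a member of $\cK$. Each member of $\cK$ that misses $B$ lies in a member of $\cA$ or in $R$.

If the first assertion fails for $K\in\cA$, then $f$ is a cut edge of $G[K]$. So $K$ is even, $\cA$ is outer and $|B|=2$. The component of $G[K]-f$ not containing $v$ contradicts Claim~1.

If the second fails for $K\in\cK$, then $e$ is a cut edge of $G[K]$. So the obstruction is even, and $B'$ meets $Q$ by Claim~2. The component of $G[K]-e$ containing $v$ lies in $A_v$, and its neighbours in $G^\circ$ lie in $B'\cap X$. As $|B'\cap X|\le1$, this contradicts Claim~1. Claim 3 holds.

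\medskip
Let $\cC=\cA\cap\cK$, and let $\cR$ be the set of members of $\cK$ contained in $R$. Call $K\in\cA$ {\em split} if it meets $B'$. In that case let $s(K)=|K\cap B'|$, and let $\cN(K)$ be the set of members of $\cK$ contained in $K$. Call $K\in\cK$ {\em split} if it meets $B$. In that case let $s(K)=|K\cap B|$, and let $\cN(K)$ be the set of members of $\cA$ contained in $K$. Put
\[
y(K)=s(K)-1-|\cN(K)|,\qquad \alpha=|W|-|\cC|,\qquad \beta=|B'\setminus D|-|\cC|-|\cR|.
\]
By Claim 3,
\[
|B|-1+|B'|=|\cA|+|\cK|=2|\cC|+|\cR|+\sum_{K\text{ split}}(1+|\cN(K)|).
\]
Since $\sum s(K)=|B\setminus B'|+|B'\cap D|$, we obtain
\begin{equation}\label{id}
\alpha+\beta+\sum_{K\text{ split}}y(K)=1.
\end{equation}
In $G^\circ$, the neighbours of $\cC$ lie in $W$, and those of $\cN(K)$ lie in $W$ or among the $s(K)$ vertices counted above. Hence, whenever the collections concerned are families,
\begin{equation}\label{nest}
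\sigma^\circ(\cC)\le\alpha,\qquad \sigma^\circ(\cN(K)\cup\cC)\le y(K)+1+\alpha.
\end{equation}

\clm{4} $|W|\le1$.

Suppose that $p,q\in W$ are distinct. By Claim 2 the obstruction is odd, so every perfect matching of $G-p-q$ contains $f$. If $\cA$ were inner, its members would be odd and such a matching would also contain $e$. But then $e$ and $f$ are adjacent. So $\cA$ is outer.

Let $\delta_1$, $\delta_2$, $\delta_3$ be the indicators that $B'\cap\{u,v\}$ equals $\emptyset$, $\{v\}$, $\{u\}$, respectively. Their sum is at most one. Let $\varphi=1$ if $f$ has an end in $B$, and $\varphi=0$ otherwise. We bound the terms of (\ref{id}).
\begin{itemize}
\item Let $K\in\cK$ be split. The members of $\cN(K)$ are odd components of $G[K]-B$, or of $G[K]-B-u$ if $e$ lies in $K$. By Proposition~\ref{std}(i), these terms $y(K)$ sum to at least $-\delta_1$.
\item Let $K\in\cA$ be split and not contain both ends of $f$. Then $K$ is odd, since otherwise $B=W$ and $f$ lies in $K$. So $K$ is factor-critical and $y(K)\ge0$.
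\item If $\cC\cup\cR=\emptyset$, then $\beta\ge|W|\ge2$. Otherwise $\cC\cup\cR$ is a family in $G$. Its only possible neighbours outside $B'\setminus D$ are $v$ (if $\delta_2=1$) and the end of $f$ in $B$ (if $\varphi=1$). By Proposition~\ref{hall}, $\beta\ge2-\delta_2-\varphi$.
\item If a member of $\cK$ inside $D$ contains $v$, then $\delta_3=1$. So Claim 1 and (\ref{nest}) give $\alpha\ge2-\delta_3$. If $\varphi=0$, then $f$ lies in a split member $A\in\cA$, and they also give $\alpha+y(A)\ge1-\delta_3$. Both bounds are immediate when the collection concerned is empty.
\end{itemize}
For either value of $\varphi$, the left side of (\ref{id}) is at least $3-\delta_1-\delta_2-\delta_3\ge2$. This contradiction proves Claim 4.

\medskip
By Claims 2 and 4, $B'$ meets $Q$. By Claims 1 and 4, $\cC=\emptyset$, so $\alpha=|W|$.

Every nonempty $\cN(K)$ is a family in $G^\circ$. Indeed, if the obstruction is even, its two members cannot both lie in $D$, because $B\not\subseteq B'$. Moreover, Claim 1 applies to $\cN(K)$. To see this, let $\cA$ be inner and suppose that $\cN(K)$ covers $w$. Then $w\in A_v$. We cannot have $A_v\in\cN(K)$, as $v$ and $w$ lie in different members of $\cK$. So $K=A_v$, which misses $u$.

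Hence $y(K)\ge0$ for every split $K$, except that we only get $y(K)\ge-|W|$ if $\cN(K)$ covers $v$. The exception occurs for at most one $K$. So (\ref{id}) gives $\beta\le1$.

If $\cR=\emptyset$, then $\beta=|B'\setminus D|\ge|W|+1$, so $\beta=1$ and $W=\emptyset$. If $\cR\ne\emptyset$, then the obstruction is odd and $N_G(\cR)\subseteq(B'\setminus D)+v$. Proposition~\ref{hall} then gives $\beta=1$ and $v\in B'$. In this case the exception does not occur, and (\ref{id}) gives $W=\emptyset$.

Thus in both cases $W=\emptyset$ and all $y(K)$ are zero. By Claim 1 and (\ref{nest}),
\begin{equation}\label{cover}
\text{if $K$ is split and $s(K)\ge2$, then $\cN(K)$ covers $v$.}
\end{equation}

Suppose that $v\in B'$. Then $s(K)=1$ and $\cN(K)=\emptyset$ for all split $K$. An end of $f$ in $D$ therefore lies in $A\cap K$ for some split $A\in\cA$ and split $K\in\cK$. The neighbours of $A\cap K$ in $G^\circ$ lie in the two-element set $(A\cap B')\cup(K\cap B)$, contrary to Claim~1. Hence $v\notin B'$, so $\cR=\emptyset$ and $B'\setminus D=\{z\}$ for some $z\in Q$.

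Let $K_v\in\cK$ contain $v$. Each component $Y$ of $G[Q]-z$ lies in some $K\in\cK$. If $u\in Y$, then $K=K_v$. Otherwise $Y$ has two neighbours in $B$, so $s(K)\ge2$ and again $K=K_v$ by (\ref{cover}). Thus $Q-z\subseteq K_v$.

If $K_v$ is split, it also contains $v$ and a vertex of $B$, so $|K_v|>|Q|$, contrary to Claim~2. Therefore $K_v\subsetneq A_v$ and $Q=\{z\}$. Now $(\cA\setminus\{A_v\})\cup\{R\}$ is a family in $G-e$, since $R$ is odd when the members of $\cA$ are. Its neighbours lie in $B$. As $A_v$ is connected and $|A_v|>|Q|$, Proposition~\ref{side}(i) gives a better side of $e$. This contradiction completes the proof.
\end{proof}

Repeatedly choosing a best side among the sides of the remaining edges gives the following.

\begin{cor}\label{order}
Let $F$ be a set of critical heavy edges of a brick. Its edges can be listed as $e_1,\dots,e_m$, with sides $\cA_1,\dots,\cA_m$, so that $\cA_i$ is a best side among all sides of $e_i,\dots,e_m$. Each $\cA_i$ is then reduced. If $\cA_i$ is outer, no later edge has an end in its interior. If $\cA_i$ is inner, no later edge is adjacent to $e_i$.
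\end{cor}

\section{Shores and systems}

Let $G$ be a brick, and let $(Y,S,Y^*)$ be a partition of $V(G)$ with $S$ possibly empty. Suppose that $|Y|,|Y^*|\ge2$, that $|S|+e(Y,Y^*)\le3$, and that every vertex of $S$ has at least two neighbours in each of $Y$ and $Y^*$. Then $Y$ and $Y^*$ are called {\em shores}, and the vertices of $S$ are their {\em hinges}. Hinges are high.

We have $|N(Y)|=3$. Otherwise $3$-connectivity gives $S\cup Y^*=N(Y)$, so $S=\emptyset$ and $|Y^*|=2$, and then $e(Y,Y^*)\ge4$. Likewise $|N(Y^*)|=3$. Hence there are exactly $3-|S|$ edges between $Y$ and $Y^*$, and they form a matching.

\begin{lem}\label{avoid}
Let $Y$ be a shore of a brick $G$, and let $f=ab$ be a critical heavy edge with no end in $Y$. Then $f$ has a side whose interior misses $Y\cup N(Y)$.
\end{lem}

\begin{proof}
Put $T=N(Y)$. Suppose that there is no such side. By Proposition~\ref{side}(i), every family in $G-f$ that misses $Y\cup T$ has $\sigma_{G-f}\ge2$.

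Take an obstruction $(B',\cK)$ for $f$. Let $B_0=B'\setminus Y$ and $\ell=|B'\cap Y|$. Suppose that $k$ members of $\cK$ meet $T$ and $t$ members lie in $Y$. Let $\cP$ consist of the other members, which miss $Y\cup T$. Then
\[
|B_0|-|\cP|=k+t-\ell .
\]
We claim that the right side is at most one. If $t\ge1$, the obstruction is odd, and Proposition~\ref{hall} gives
\begin{equation}\label{inside}
\ell+|B'\cap T|\ge t+2.
\end{equation}
As $k+|B'\cap T|\le3$, the claim follows. If $t=0$ and $\ell\le1$, a component of $G[Y]-B'$ is adjacent to at least $3-\ell$ vertices of $T$, so $k\le\ell+1$. If $t=0$ and $\ell\ge2$, use $k\le3$.

Since $N_{G-f}(\cP)\subseteq B_0$, it follows that $\cP=\emptyset$ and $|B_0|\le1$. So the members $K_a$ and $K_b$ containing $a$ and $b$ both meet $T$. If a member has only one vertex in $T$, then it lies in $Y\cup T$, since its part outside $Y\cup T$ would have at most two neighbours in $G-f$.

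We may assume that $K_a$ has only one vertex in $T$. Then $K_a\setminus Y=\{a\}$, and the neighbours of $a$ outside $Y$ lie in $B_0+b$. As $a$ is high, it is a hinge. Hence $B_0=\{p\}$, and the two neighbours of $a$ in $Y^*$ are $p$ and $b$. So $b$ has at most one neighbour in $Y$. Being high, it has a neighbour in $K_b\setminus Y$. Therefore $K_b$ contains two vertices of $T$.

Thus $k=2$, $B'\cap T=\emptyset$ and $\ell=t+1$. By (\ref{inside}), $t=0$ and $\ell=1$. Now $K_a\cap Y$ is nonempty, because $a$ is a hinge. Its only possible neighbours are $a$ and the vertex of $B'\cap Y$, contrary to $3$-connectivity.
\end{proof}

From now until the end of Section 5.1, $G$ is a minimal brick. A {\em system} is a set $\cY$ of disjoint shores, called {\em blocks}, none of which contains a hinge of another. It is {\em reducible} if there is a shore $Y$ such that every block lies in $Y$ or in $Y^*$, and neither $Y$ nor $Y^*$ is a block.

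A vertex in no block is {\em free}. Let $H$ be the set of free high vertices, and put
\[
h=|H|,\qquad F=E(G[H]),\qquad \kappa=h-|F|.
\]
The {\em cells} are the blocks and the free cubic vertices. Every cell has exactly three neighbours. A cell is {\em isolated} if all three lie in $H$. Let $I$ be the set of isolated cells of odd order, and put $r=|I|$.

\begin{lem}\label{rank}
Let $\cY$ be irreducible with $h\ge2$. Then $r\le2\kappa-2$. If some block $Y_0$ has $i\ge2$ neighbours in $H$, then $r\le2\kappa-2-i$.
\end{lem}

\begin{proof}
We first build a brick $G^+$, treating the blocks one at a time. For a block $Y$, add the missing edges that make $Y\cup(N(Y)\cap H)$ a clique $C_Y$. This clique has at least three vertices. Then, until $|Y|\ge4$, add to $Y$ two new vertices adjacent to each other and to all of $C_Y$. For the second assertion, treat $Y_0$ last, and enlarge it until it contains more than half of all vertices.

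Each step preserves $3$-connectivity and bicriticality. (If one of two new vertices is deleted, match the other into the old clique.) The untreated blocks remain shores. By Lemma~\ref{avoid}, just before $Y$ is treated, each edge of $F$ has a side whose interior misses $Y\cup N(Y)$, and this side survives. So every edge of $F$ is critical in $G^+$, and none lies in a clique $C_Y$.

\clm{1} There is no partition $(A,S,A')$ of $V(G^+)$ such that both $A$ and $A'$ meet $H$, all edges between $A$ and $A'$ belong to $F$, and $|S|+e(A,A')\le3$.

Suppose that there is. For each block $Y$, the nonempty set $C_Y\setminus S$ lies in $A$ or in $A'$. Move the vertices of $Y\cap S$ to that part. Each has at most one neighbour outside $C_Y$, so $|S|+e(A,A')$ does not increase.

Now discard the added vertices and edges. As long as some vertex of $S$ has at most one neighbour in one of $A,A'$, move it to the other part. Again $|S|+e(A,A')$ does not increase. Each of $A,A'$ contains a high vertex, and hence at least two vertices. So they are shores of $G$. Each block lies in one of them, and neither is a block. This contradicts irreducibility, and Claim 1 holds.

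\medskip
Consider the transversal matroid on $H$ given by adjacency between $H$ and $I$.

\clm{2} Let $\cA$ be a reduced outer side in $G^+$ of an edge $e=uv\in F$, with $v$ in its interior $D$. Then $v$ is spanned by $(H\cap D)-v$.

Let $B=N_{G^+-e}(\cA)$, and let $B_0$ be the set of vertices of $B$ with a neighbour outside $D\cup B$. Since $B_0$ separates $v$ from $u$ in $G^+-e$, Claim 1 gives $|B_0|\ge3$. So $t=|\cA|\ge2$, and all members are factor-critical.

By Proposition~\ref{side}(ii), each vertex of $B$ is adjacent to at least two members, since otherwise we could drop one member. The neighbourhood of a vertex in an isolated block is a clique of $G^+-e$. So isolated blocks miss $B$.

Suppose that the claim fails, and take $Z\subseteq H\cap D$ and $I'\subseteq I$ from Lemma~\ref{trans}. Let $\cZ$ be the set of members that meet $Z$. Each cell of $I'$ is either a cubic vertex in $B$, or an odd component of $G^+[K]-Z$ for some $K\in\cZ$. For each $K$ there are at most $|K\cap Z|-1$ of the latter kind. So at least $|\cZ|$ cells of $I'$ are cubic vertices in $B$. They have no neighbour in a member outside $\cZ$.

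If $\cZ\ne\cA$, then $\sigma_{G^+-e}(\cA\setminus\cZ)\le1$, which is impossible. So every member meets $H$, and for some $z\in B$ all $t$ vertices of $B-z$ are cubic.

By Claim 1, the member containing $v$ has at least three neighbours in $B$, and each other member has at least four. Hence $e(D,B-z)\ge3t-1$. But $B-z$ contains two vertices of $B_0$, so $e(D,B-z)\le3t-2$. This contradiction proves Claim 2.

\medskip
Apply Corollary~\ref{order} to $F$ in $G^+$, and define $P\subseteq H$ and $F'\subseteq F$ as follows.
\begin{itemize}
\item For the first assertion, let $P$ consist of the ends of the last edge, and let $F'$ consist of the other edges. If $F=\emptyset$, let $P$ be any two vertices of $H$, and let $F'=\emptyset$.
\item For the second, let $P=N(Y_0)\cap H$ and $F'=F$. Every edge of $F$ has a side whose closure misses $Y_0$. So each chosen side leaves outside its closure a component with more than half of the vertices. This component meets $Y_0$, and hence the interior misses the clique $C_{Y_0}$.
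\end{itemize}
In both cases $P$ misses the interiors of the outer sides chosen for edges of $F'$. It also misses the ends of those edges of $F'$ whose chosen sides are inner.

Suppose that $t$ edges of $F'$ have outer sides, and call their ends in the interiors {\em tails}. By Corollary~\ref{order}, the tails and the ends of the other $|F'|-t$ edges are all distinct. Hence
\[
t+2(|F'|-t)\le h-|P|.
\]

Choose distinct $p,q\in P$. By Proposition~\ref{hall} and Hall's theorem, $H\setminus\{p,q\}$ has rank $r$. By Claim 2, each tail is spanned by a subset of $H\setminus P$ that contains neither itself nor a later tail. By induction along the list, deleting all tails does not lower the rank. So
\[
r\le h-2-t\le 2(h-|F'|)-2-|P|.
\]
Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The lower bound}

Give each cubic vertex the weight $5$ and each high vertex the weight $-4$. Give a shore $Y$ with $j$ hinges the following weight $\omega(Y)$.
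\[
\begin{array}{c|cccc}
 & j=0 & j=1 & j=2 & j=3\\ \hline
|Y|\text{ odd} & 7 & 8 & 11 & 12\\
|Y|\text{ even} & 7 & 10 & 11 & 14
\end{array}
\]
Since $|Y|+|Y^*|+j$ is even,
\begin{equation}\label{dual}
\omega(Y)+\omega(Y^*)-4j=14.
\end{equation}
The weight $\omega(\cY)$ of a system is the total weight of its blocks and free vertices. We prove that {\em every system has weight at least $14$}. If $G$ has order $n$ and $c$ cubic vertices, the empty system then gives $5c-4(n-c)\ge14$, which is the required bound.

We use induction on the total number of blocks and free vertices. Suppose first that a shore $Y$ shows $\cY$ to be reducible. Let $\cY_1$ consist of $Y^*$ and the blocks in $Y$, and let $\cY_2$ consist of $Y$ and the blocks in $Y^*$. These are systems, because the edges between $Y$ and $Y^*$ form a matching. Both are smaller than $\cY$. By (\ref{dual}),
\[
\omega(\cY)=\omega(\cY_1)+\omega(\cY_2)-14\ge14.
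\]
So we may assume that $\cY$ is irreducible.

Form a multigraph $G'$ by contracting every block to a vertex, and keeping only two of the edges between a block and each of its hinges. A cell with $j$ hinges has degree $3+j$ in $G'$, where $j=0$ for a cubic vertex. Every vertex of $H$ still has degree at least four. Put $\rho=\sum_{x\in H}(d_{G'}(x)-4)$.

A {\em cluster} is a component $S$ of $G'-H$. Let $k=k(S)$ and $m=m(S)$ be its numbers of cells and edges. Let $j=j(S)$ be the sum of the numbers of hinges of its cells, and $\omega(S)$ their total weight. Let $d(S)$ be the number of edges of $G'$ from $S$ to $H$. The cluster is {\em non-trivial} if $k\ge2$. We have
\begin{equation}\label{deg}
d(S)=3k+j-2m\le k+j+2,\qquad \sum_S d(S)=2h+2\kappa+\rho.
\end{equation}
The weight of a cell has the same parity as its degree, so
\begin{equation}\label{par}
\omega(\cY)\equiv\rho\pmod2.
\end{equation}
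A cell of a non-trivial cluster has at most two hinges. Hence
\begin{equation}\label{wt}
\omega(S)\ge5k+3j\quad\text{if $S$ is non-trivial.}
\end{equation}

\cas{1} Some block is isolated.

Put $\mu(S)=\omega(S)-2d(S)$. By (\ref{deg}),
\[
\omega(\cY)=\sum_S\mu(S)+4\kappa+2\rho.
\]
By (\ref{par}), it suffices to show that $\sum\mu(S)+4\kappa\ge13$. An isolated cubic vertex has $\mu=-1$. An isolated odd block has $\mu\ge0$, and an isolated even block has $\mu\ge1$. A non-trivial cluster has $\mu\ge3k-4\ge2$, by (\ref{deg}) and (\ref{wt}).

Lemma~\ref{rank} gives $r\le2\kappa-5$, so $\kappa\ge3$. If $\kappa\ge4$, then $\sum\mu(S)+4\kappa\ge4\kappa-r\ge13$.

Let $\kappa=3$. Then $r\le1$ and $\sum d(S)\ge12$, while an isolated cell has $d\le6$. If no cubic vertex is isolated, then some cluster is not in $I$, so $\sum\mu(S)\ge1$. If one is, the other clusters are not in $I$ and have total $d$ at least $9$. So there are at least two of them, or one that is non-trivial. Again $\sum\mu(S)\ge1$, as required.

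\cas{2} $h\le2$ and $F=\emptyset$.

By $3$-connectivity there is just one cluster $S$, and it is non-trivial. We have $d(S)\ge4h$, and we need $\omega(S)\ge14+4h$.

If $h=2$, then $j\ge6-k$, so $\omega(S)\ge18+2k\ge22$.

If $h=1$, each cell has at least two edges to other cells, so $m\ge k$ and $j\ge4-k$. Then $\omega(S)\ge12+2k$, which suffices for $k\ge3$. For $k=2$, the cells are blocks of opposite parity with one hinge each, so $\omega(S)=18$.

If $h=0$, then either $k\ge3$, or $k=2$ and both cells are blocks. So $\omega(S)\ge14$.

\cas{3} No block is isolated, and either $h\ge3$, or $h=2$ and $|F|=1$.

Now the trivial clusters are $r$ cubic vertices. By Lemma~\ref{rank}, $\delta=2\kappa-2-r\ge0$. For a non-trivial cluster put $\eta(S)=\omega(S)-\frac52d(S)$. Then $\eta(S)$ equals $5m-\frac52k$, plus the following amount for each of its blocks:
\begin{center}
$2$ (no hinge),\quad $\frac12$ (odd, one hinge),\quad $\frac52$ (even, one hinge),\quad $1$ (two hinges).
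\end{center}
In particular $\eta(S)\ge0$. Let $\eta$ and $d$ be the sums of $\eta(S)$ and $d(S)$ over the non-trivial clusters. From (\ref{deg}),
\begin{equation}\label{fin}
d=2(h-r)+2+\delta+\rho,\qquad \omega(\cY)=h+5+\tfrac52(\rho+\delta)+\eta.
\end{equation}

Suppose that $\omega(\cY)\le13$. If $\delta\ge2$, then $\kappa\ge2$ and so $h\ge3$. Hence $\omega(\cY)\ge13+\frac52\rho$, contrary to (\ref{par}). So $\delta\le1$, and by Lemma~\ref{rank} no block has two neighbours in $H$. Also
\begin{equation}\label{bud}
\tfrac52(\rho+\delta)+\eta\le8-h\le6.
\end{equation}

Suppose that a non-trivial cluster has $m\ge k$. By (\ref{bud}), it consists of two blocks joined by two edges, with $\eta(S)=6$ and $d(S)=4$, and $h=2$. But then it is the only cluster and $d\ge6$, a contradiction.

So every non-trivial cluster is a tree. Its leaves have two neighbours in $H$, so they are cubic vertices. The possibilities with $\eta(S)\le6$ are as follows.
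\begin{center}
\begin{tabular}{clccc}
type & cells & $\eta(S)$ & $d(S)$ & order in $G$\\ \hline
(a) & two cubic vertices & $0$ & $4$ & even\\
(b) & three cubic vertices & $5/2$ & $5$ & odd\\
(c) & three; middle block odd, one hinge & $3$ & $6$ & odd\\
(d) & three; middle block with no hinge & $9/2$ & $5$ & \\
(e) & three; middle block even, one hinge & $5$ & $6$ & even\\
(f) & four cubic vertices & $5$ & $6$ & even\\
(g) & four, including a block & $>5$ & $\ge7$ &
\end{tabular}
\end{center}

\cas{3.1} $h\ge4$.

By (\ref{bud}), only types (a), (b) and (c) occur. Let $n_b$ and $n_c$ be the numbers of clusters of the last two types. Then $d\equiv n_b+2n_c\pmod4$. As $G$ has even order, $h-r\equiv n_b+n_c\pmod2$. So (\ref{fin}) gives $n_b+\delta+\rho\equiv2\pmod4$. The left side of (\ref{bud}) is then at least $5$, a contradiction.

\cas{3.2} $h=3$.

A cluster of type (a) would be a shore with one hinge, and would show $\cY$ to be reducible. Type (g) is excluded by (\ref{bud}). By Proposition~\ref{hall}, $r\le1$. Since $\delta\equiv r\pmod2$, (\ref{fin}) gives $d\ge7$. So there are at least two non-trivial clusters. By (\ref{bud}) there are exactly two, both of type (b), and $\rho=\delta=r=0$. Then $d=10$, whereas (\ref{fin}) gives $d=8$.

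\cas{3.3} $h=2$ and $|F|=1$.

There is just one cluster. It has even order, and $d=6+\rho$. By (\ref{bud}), it has type (e) or (f), and $\rho=0$.

In type (e), the vertex of $H$ that is not the hinge has degree three in $G'$, which is impossible. In type (f), $G$ has six vertices, and the cluster is a claw or a path. The three leaves of a claw would have only three neighbours, contrary to Proposition~\ref{hall}. For a path, deleting the edge of $F$ leaves the triangular prism. This is a brick, contrary to the minimality of $G$.

\medskip
Hence every system has weight at least $14$, and the lower bound is proved.

\subsection{The extremal graphs}

For $i=1,2$, take a triangular prism with triangles $a_ib_iz_i$ and $x_iy_it_i$ and further edges $a_ix_i$, $b_iy_i$, $z_it_i$. Delete the edge $x_iy_i$ to obtain $J_i$. Let $L$ be $J_1\cup J_2$ together with the edges $x_1x_2$ and $y_1y_2$. Obtain $N$ from $L$ by adding vertices $s,z$ and the edges
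\[
sx_1,\quad sy_1,\quad sz,\quad zz_1,\quad zz_2.
\]
The cubic vertices $x_2,y_2,z$ are the {\em terminals} of $N$. The vertices $x_1,y_1,z_1,z_2$ have degree four, and the other seven vertices are cubic.

\clm{1} $N$ is a brick.

Each $J_i$ extends in $N$ to a subdivision of the prism, and $J_1$ and $J_2$ are joined by the disjoint paths $x_1x_2$, $y_1y_2$ and $z_1zz_2$. So after deleting two vertices, the remaining vertices of $L$ lie in one component. The vertex $s$, if present, is joined to it directly or through $z$, and symmetrically for $z$. Thus $N$ is $3$-connected.

Next, $L-p-q$ has a perfect matching unless $\{p,q\}$ is $\{x_1,y_2\}$ or $\{y_1,x_2\}$. If $p,q$ lie in the same $J_i$, use the bicriticality of the prism, replacing $x_iy_i$ by $x_1x_2$ and $y_1y_2$ if necessary. Otherwise start with one of the edges $x_1x_2$, $y_1y_2$ that avoids $p$ and $q$.

Now delete $p,q$ from $N$. If both lie in $L$, use $sz$. For the two exceptional pairs, use instead $zz_2$ and whichever of $sx_1,sy_1$ is available. If $p=s$ and $q\in V(L)$, match $z$ to some $z_i\ne q$. If $p=z$ and $q\in V(L)$, match $s$ to $x_1$, or to $y_1$ when $q\in\{x_1,y_2\}$. In every case a non-exceptional pair has been removed from $L$. Finally, $L$ has a perfect matching, which covers the case $\{p,q\}=\{s,z\}$. Claim 1 holds.

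\medskip
Put $N_1=N$. Obtain $N_{k+1}$ from disjoint copies of $N_k$ and $N$ by adding a claw, and joining its $i$th leaf to the $i$th terminal of each copy. The leaves are the terminals of $N_{k+1}$. Obtain $G_k$ from disjoint copies of $N_k$ and $N$ by joining their terminals with three disjoint edges.

\clm{2} All $N_k$ and $G_k$ are bricks.

In both constructions two bricks are linked by three disjoint paths, and $3$-connectivity follows. For bicriticality, delete two vertices. It suffices to choose a matching that covers the remaining vertices of the claw, if there is a claw, so that each of the two bricks loses zero or two vertices in total.

For $G_k$, use one joining edge if the deleted vertices lie in different bricks, and none otherwise. For $N_{k+1}$, the cases are as follows.
\begin{itemize}
\item Both lie in one brick. Match two leaves into the other brick, and the third to the centre.
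\item One lies in each brick. Match one leaf into each brick, and the third to the centre.
\item One lies in a brick and the other is the centre. Match one leaf into that brick and two into the other.
\item One lies in a brick and the other is a leaf. Match one leaf into that brick and one to the centre.
\item Both lie in the claw. Match the other two vertices to each other if they are adjacent, and into the same brick otherwise.
\end{itemize}
Claim 2 holds.

\medskip
Every edge at a cubic vertex of $G_k$ is critical. Each heavy edge either lies in an edge cut formed by three joining edges, or is one of $zz_1$, $zz_2$, $x_1x_2$, $y_1y_2$ in a copy of $N$. Deleting one of these four edges creates the vertex cut $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{y_1,z\}$ or $\{x_1,z\}$, respectively. So $G_k$ is a minimal brick.

The graph $G_k$ consists of $k+1$ copies of $N$ and $k-1$ claws, and all terminals have degree four in it. So it has $n=18k+10$ vertices, of which $8k+6=(4n+14)/9$ are cubic. This completes the proof of Theorem~\ref{main}. \qed

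\section{Proof of Theorem \ref{brace}}

Let $G$ be a minimal brace of order $n\ge6$. Let $H$ be its set of high vertices, $h=|H|$, $F=E(G[H])$ and $\kappa=h-|F|$. Let $c$ and $\lambda$ be its numbers of cubic vertices and $3$-lines. Let $I$ be the set of cubic vertices with no cubic neighbour, and put $r=|I|$. We may assume that $h\ge1$.

We use the following characterization (see \cite{FKC}). A connected bipartite graph of order $n\ge6$ with equal colour classes is a brace if and only if $|N(Z)|\ge|Z|+2$ whenever $Z$ lies in one class and $1\le|Z|\le n/2-2$. Such a brace is $3$-connected.

Following \cite{ZW}, call a set $Z$ as above {\em critical} for an edge $vu$ if $|N(Z)|=|Z|+2$ and $N(u)\cap Z=\{v\}$. By minimality, every edge has a critical set. If $Z$ is critical for $vu$, then $u$ and the vertices of its class outside $N(Z)$ form a critical set for the same edge, of size $n/2-1-|Z|$. Critical sets of heavy edges have at least two vertices.

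List the edges of $F$ as $e_i=v_iu_i$, with critical sets $Z_i\ni v_i$, so that $Z_i$ is smallest among all critical sets of $e_i$ and of the later edges.

\clm{1} No later edge has an end in $Z_i$.

Suppose that a later edge $wx$ has $w\in Z_i$, and let $Z'\ni w$ be critical for it. The complementary critical set gives $n/2-1-|Z'|\ge|Z_i|$, so $|Z_i\cup Z'|\le n/2-2$. By the submodularity of $|N(\cdot)|$, the set $Z_i\cap Z'$ is critical for $wx$. Hence $Z_i\subseteq Z'$, and $w$ is the only neighbour of $x$ in $Z_i$.

If $w\ne v_i$, then $Z_i-w$ is a smaller critical set for $e_i$. If $w=v_i$, then $Z_i-w$ has at most $|Z_i-w|+1$ neighbours. Both are impossible, so Claim 1 holds.

\clm{2} In the transversal matroid given by adjacency between $H$ and $I$, the vertex $v_i$ is spanned by $(H\cap Z_i)-v_i$.

Otherwise take $Z\subseteq H\cap Z_i$ and $I'$ from Lemma~\ref{trans}. The set $Z_i\setminus Z$ has no neighbour in $I'+u_i$, so it has at most $|Z_i\setminus Z|+1$ neighbours. Hence $Z=Z_i$.

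Now $N(Z_i)$ consists of $I'$, $u_i$ and one more vertex. As the vertices of $Z_i$ are high, $e(Z_i,I')\ge3|I'|-1$. Let $T$ be the complement of $Z_i$ in its colour class. Then at most one vertex of $I'$ has a neighbour in $T$, so $|N(T)|\le|T|+1$. But $2\le|T|\le n/2-2$. This contradiction proves Claim 2.

\medskip
Each colour class contains at most $n/2-2$ vertices of $I$. Otherwise the other class would consist of high vertices, and
\[
2n\le|E(G)|\le3(n/2-1)+n/2.
\]
So by Hall's theorem, $H-u$ has rank $r$ for every $u\in H$. Take for $u$ the end $u_i$ of the last edge, or any high vertex if $F=\emptyset$. By Claim 1, $u$ lies in no $Z_i$. By Claims 1 and 2, deleting the $|F|$ distinct vertices $v_i$ does not lower the rank. Hence $r\le\kappa-1$.

Counting the edges between cubic and high vertices gives $3c-2\lambda\ge2h+2\kappa$. Also $c\le r+2\lambda$. Therefore $2c+r\ge2h+2\kappa$, and so $c>h$. Moreover,
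\[
3c-2\lambda>2h+2r\ge2h+2c-4\lambda\qquad\text{and}\qquad c<\kappa+2\lambda\le h+2\lambda.
\]
Thus $2h<c+2\lambda<h+4\lambda$. It follows that $h<4\lambda$ and $c<6\lambda$, so $n<10\lambda$. \qed

\section{Remarks}

(i) Only separations of order three can push the proportion of cubic vertices in a minimal brick down to $1/2$ or below. Suppose that $G$ has no shore and $h\ge2$. Then the empty system is irreducible, so $r\le2\kappa-2$ by Lemma~\ref{rank}. The count at the end of Section 6 gives $2c+r\ge2h+2\kappa$, and hence $c>h$. We do not know whether the constant $1/2$ is best possible here, and we make no claim of sharpness for Theorem~\ref{brace}.

(ii) The theorem of Zhang and Wang \cite{ZW} that every perfect matching of a minimal brace contains a $3$-line does not extend to minimal bricks. In $G_1$, the edges $a_ix_i$, $b_iy_i$, $z_it_i$ $(i=1,2)$ and $sz$ of the two copies of $N$ form a perfect matching that contains no $3$-line.

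\end{document}
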